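\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\huge\textbf{Complexity Costs and the Folk Theorem\\[4pt] with Three or More Players}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent\textbf{Abreu and Rubinstein showed in 1988 that the folk theorem collapses when two players choose finite automata and prefer, however slightly, to use fewer states. Here we settle what happens with more players. With four or more, every cycle of action profiles that pays each player more than her pure minmax is the long-run outcome of a pure equilibrium. With three, the folk theorem holds unless two players have exactly opposed interests, and it can fail when they do. The same machines form an equilibrium under the limit of means and for all large discount factors, with lexicographic or small positive state costs. When no group of players has a constant weighted sum of payoffs, the folk theorem also holds for Rubinstein's semi-perfect equilibrium, in which every state must be used infinitely often. The restrictions that state costs place on equilibrium payoffs are therefore largely special to two-player games.}

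\bigskip

The folk theorem says that patient players in a repeated game can sustain essentially any feasible and individually rational payoff \cite{FM}. Its strategies rely on punishments that are never carried out. If a strategy is run by a machine whose states are costly, each player would rather delete the states that implement those punishments.

Rubinstein \cite{Rub} and Abreu and Rubinstein \cite{AR} turned this observation into a theory. In a Nash equilibrium of their two-player machine game, the machines have equally many states, and the actions played are in one-to-one correspondence. In the Prisoner's Dilemma, only the two diagonals of the feasible set survive. Under the stronger requirement that the machines remain optimal at every stage, mutual cooperation disappears too.

These arguments start from the fact that a best reply to a machine needs no more states than that machine has. With more players, a best reply may have to track the product of several state spaces, and even the equality of sizes fails \cite[Chapter 9]{OR}. This leaves the question of which payoffs survive. To our knowledge it has not been answered. The folk theorems known for costly states allow players to randomize over machines \cite{HS}, or treat the two-player Prisoner's Dilemma with a different solution concept \cite{Coo}.

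We answer the question in the original model. We construct an opening phase in which the other players force each player to visit all of her states, including those she needs for punishing. We then show that this phase can itself be enforced, although a player who is displaying a state cannot tell whether she is displaying it or using it.

\medskip
\noindent\textbf{The machine game.}
Let $I=\{1,\dots,n\}$ be the set of players. Player $i$ has a finite action set $A_i$ with $|A_i|\ge2$ and a payoff function $u_i$ on $A=\prod_jA_j$. Write
\[
v_i=\min_{a_{-i}}\max_{a_i}u_i(a),\qquad F=\operatorname{conv}u(A),\qquad F^*=\{x\in F:\ x_i>v_i\text{ for all }i\}.
\]
Each player chooses a \emph{machine}. It consists of a finite set of states, an initial state, an output $\lambda(q)\in A_i$ for each state $q$, and a deterministic transition that depends on the state and the other players' actions. A machine knows its own output, so we describe transitions in terms of the whole profile.

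A profile of machines generates an eventually periodic play $a^1,a^2,\dots$. For $\delta<1$, player $i$ receives $(1-\delta)\sum_t\delta^{t-1}u_i(a^t)$. We use $\delta=1$ to denote the limit of means.

\medskip
\noindent\textbf{Equilibrium with costly states.}
Under \emph{lexicographic} preferences, a player first maximizes her payoff and then minimizes her number of states. Under a \emph{state cost} $\kappa>0$, she maximizes her payoff minus $\kappa$ times that number.

We call a profile of machines a \emph{robust equilibrium} if there are $\delta_0<1$ and $\kappa_0>0$ such that it is a Nash equilibrium for every $\delta\in[\delta_0,1]$, both under lexicographic preferences and under every state cost $\kappa\in(0,\kappa_0]$. A set $S$ of players is \emph{punishable at} $x\in\mathbb R^n$ if some $w\in F$ has $w_i<x_i$ for all $i\in S$.

\medskip
\noindent\textbf{A folk theorem for three or more players.}
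Our first result realizes a prescribed cycle exactly.

\begin{theorem}\label{main}
Let $n\ge3$, and let $\bar a^1,\dots,\bar a^K$ be action profiles whose mean payoff $x$ lies in $F^*$. If $n=3$, assume that every pair of players is punishable at $x$. Then there is a robust equilibrium whose play, after finitely many rounds, repeats $\bar a^1,\dots,\bar a^K$ forever.
\end{theorem}

Players $i$ and $j$ have \emph{opposed interests} if $\omega_iu_i+\omega_ju_j$ is constant for some $\omega_i,\omega_j>0$. Let $E(\delta)$ be the set of Nash equilibrium payoffs under lexicographic preferences.

\begin{corollary}\label{folk}
Suppose $F^*\ne\emptyset$. Suppose also that $n\ge4$, or that $n=3$ and no two players have opposed interests. Then the closure of $E(1)$ is $\{x\in F:x\ge v\}$, and $E(\delta)$ converges to this set in Hausdorff distance as $\delta\to1$.
\end{corollary}

\noindent\textbf{Opposed interests among three players.}
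The extra hypothesis for $n=3$ cannot be removed.

\begin{theorem}\label{three}
Let $n=3$, let players 1 and 2 have opposed interests, and let $u_1$ be one-to-one on $A$. For all but countably many $\delta\in(0,1)$, every lexicographic Nash equilibrium has the following property: any two rounds in which player 3 takes the same action have the same action profile. In particular, there is a $2\times2\times2$ game with $F^*\neq\emptyset$ in which $E(\delta)$ does not converge to $\{x\in F:x\ge v\}$.
\end{theorem}

\noindent\textbf{Equilibria that never abandon a state.}
One may object that players could discard states once the opening phase is over. Following Rubinstein \cite{Rub}, we call a robust equilibrium \emph{semi-perfect} if, for every $t$, it is still a robust equilibrium when each machine is started from the state it occupies in round $t$.

\begin{theorem}\label{semi}
Let $n\ge3$, let $x\in F^*$, and suppose that $I$ is punishable at $x$. For every $\varepsilon>0$ there is a semi-perfect robust equilibrium whose mean payoff is within $\varepsilon$ of $x$ in every coordinate. Such points $x$ are dense in $F^*$ whenever $\sum_i\omega_iu_i$ is non-constant for all non-zero $\omega\ge0$. This holds in particular when $F$ has dimension $n$.
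\end{theorem}

For example, in a linear public goods game universal defection gives every player her minmax, so $I$ is punishable at every point of $F^*$. With three or more players, semi-perfect payoffs therefore come arbitrarily close to full cooperation.

\medskip
\noindent\textbf{How the other players keep a machine large.}
Suppose that for many rounds the other players' actions are a fixed function of player $j$'s current action. We say that they \emph{echo} her. Her input then tells her nothing, so to produce a long non-repeating word she needs a new state in every round. We choose a word that takes her through every state of the strategy we want her to use, and we call this phase the \emph{rehearsal}. Outside the rehearsal, long runs of echoes never occur, and the same states carry out the intended strategy.

If someone deviates while $j$ is rehearsing a state, then $j$ reacts as though she were really in that state, and she may blame an innocent player. We arrange that at most one player can be confused in this way. With $n\ge3$, some other player knows who deviated and announces it. The announcements are designed so that the confused player's report is always overruled. They identify the deviator when $n\ge4$, and a pair containing her when $n=3$.

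\section*{Discussion}

The requirement that every state be used in equilibrium restricts two-player payoffs severely. With four or more players it excludes no strictly individually rational cycle. With three players, the remaining obstruction is informational. A player who reuses a state may be unable to tell which of the other two has deviated, and if their interests are opposed she cannot punish both.

Our machines are large, and we have not tried to minimize them. As in \cite{AR}, the equilibria are not required to be subgame perfect. We do not characterize equilibrium payoffs in three-player games with an opposed pair, or semi-perfect payoffs in games with a constant-sum group. The results also depend on measuring complexity by states alone, since charging for transitions leads to very different conclusions \cite{BS}.

\section*{Methods}

\noindent\textbf{Conventions.}
Rescale payoffs to lie in $[0,1]$. Order the players so that $|A_1|\ge\dots\ge|A_n|$, and write $A_i=\{0,\dots,|A_i|-1\}$. Let $s_1>\dots>s_r$ be the distinct sizes of the action sets. Player $j$ has \emph{rank} $g$ if $|A_j|=s_g$. A \emph{run} in a word is a string of consecutive non-zero letters. When a profile differs from an expected one, the \emph{first offender} is the least player in whose coordinate they differ.

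For $x\in A_1$, define a profile $d(x)$ as follows. If $x\in A_j$, put $d_j(x)=x$. Otherwise put $d_j(x)=1$ if $j=2$, and $d_j(x)=0$ if $j\ge3$. Then
\begin{equation}\label{dist}
d(x)\text{ and }d(x')\text{ differ in at least two coordinates whenever }x\in A_2\text{ and }x'\ne x.
\end{equation}
Indeed, they differ in coordinate 1. They also differ in coordinate 2, unless $x=1$ and $x'\notin A_2$, in which case they differ in coordinate 3.

A profile $a$ is an \emph{echo for $j$} if $a=d(a_j)$. We use three kinds of profile that are not echoes for $j$:
\begin{itemize}
\item[(E1)] $d(x)$ with $x\notin A_j$;
\item[(E2)] any profile with $a_1=0$ and $a_2=1$;
\item[(E3)] any profile with $a_j\in\{0,1\}$ whose coordinates are not all equal.
\end{itemize}

The construction depends on a vector $z$ with $z_i>v_i$ for all $i$, and on a family $\mathcal S$ of sets of players, each punishable at $z$. There are three cases.
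\begin{itemize}
\item[] \emph{Case A} (Theorem \ref{main}, $n\ge4$): $\mathcal S$ consists of the singletons.
\item[] \emph{Case B} (Theorem \ref{main}, $n=3$): $\mathcal S$ consists of the singletons and the pairs.
\item[] \emph{Case C} (Theorem \ref{semi}): $\mathcal S=\{I\}$.
\end{itemize}
For a player $c$, put $S(c)=\{c\}$ in Cases A and B, and $S(c)=I$ in Case C.

\medskip
\noindent\textbf{The main program.}
Each player has a finite set of \emph{main states}, which produce the long-run play. A main state has an output and a \emph{phase} in $\{1,\dots,K\}$, and the start state has phase 1. In each round the state accepts or rejects the profile played. If it rejects, it names a player. We need two properties.
\begin{itemize}
\item[(M1)] Acceptance leads to a main state of the next phase modulo $K$. States of phase $K$ accept only one fixed profile $b$, which has $b_1=0$ and $b_2=1$. In Case C only, acceptance in phase $K$ may instead end the program; we then say that it \emph{returns}.
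\item[(M2)] If all players begin in their start states, every profile played is accepted by all of them. In Case C they eventually return, all in the same round. If in some round of this play one player $i$ changes her action, all the others reject. In Cases A and B they name $i$.
\end{itemize}
The two programs that we use are given in the proofs of Theorems \ref{main} and \ref{semi}.

\medskip
\noindent\textbf{Constants.}
Choose $\eta\in(0,1)$, an integer $H\ge4$, and profiles $p^{S,1},\dots,p^{S,H}$ for each $S\in\mathcal S$, with
\[
p^{S,1}=(0,\dots,0),\qquad p^{S,2}=(1,0,\dots,0),\qquad p^{S,3}=(0,1,0,\dots,0),
\]
such that
\begin{equation}\label{lists}
\sum_{h=1}^Hu_i(p^{S,h})\le H(z_i-\eta)\quad(i\in S),\qquad 3+(H-3)v_i\le H(z_i-\eta)\quad(i\in I).
\end{equation}
This is possible for small $\eta$ and large $H$, because each $S$ is punishable at $z$ and $z_i>v_i$. Let $\pi^c$ be a profile in which the other players hold $c$ to at most $v_c$. Finally, fix an integer
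\[
R\ge\max\{2H/\eta,\ 2K+n^2+3\},
\]
and put $L_g=7Rg$ for $0\le g\le r$.

\medskip
\noindent\textbf{Alarm states.}
A \emph{message} is a pair $(g,c)\in\{1,\dots,n\}^2$, where $g$ is a \emph{priority} and $c$ is an accused player. Number the messages $m=1,\dots,n^2$ and define the words
\[
\gamma(m)=0^{m-1}\,1\,0^{n^2-m}\,0\,1^R,\qquad \alpha(m)=0^K\,1^{K+2}\,\gamma(m).
\]
Their lengths are $C=n^2+1+R$ and $2K+2+C\le2R$.

A \emph{record} is a list of $C$ profiles. A player \emph{calls} $m$ in a record if her actions in it spell $\gamma(m)$. A record may give a \emph{verdict} in $\mathcal S$, with ties broken by a fixed rule.
\begin{itemize}
\item[] \emph{Case A.} If some message is called by at least two players, take such a message $(g,c)$ of highest priority. The verdict is $\{c\}$.
\item[] \emph{Case B.} If someone calls, take a caller $j$ whose message $(g,c)$ has highest priority. The verdict is $\{j,c\}$.
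\item[] \emph{Case C.} If someone calls, the verdict is $I$.
\end{itemize}
Otherwise there is no verdict.

An \emph{alarm state} consists of a record and a mode. There are two kinds of mode.
\begin{itemize}
\item An \emph{announcing} mode is a message $m$ together with a place in $\alpha(m)$. The output is the letter in that place.
\item A \emph{punishing} mode is a triple $(S,h,f)$ with $S\in\mathcal S$, $1\le h\le H$ and $f\in I\cup\{\mathrm{none}\}$. It prescribes the profile $p^{S,h}$ if $f=\mathrm{none}$ or $h\le3$, and $\pi^f$ otherwise. Each player outputs her own coordinate.
\end{itemize}
To \emph{restart with $S$} is to enter the mode $(S,1,\mathrm{none})$.

After each round, the machine appends the profile played to its record and drops the oldest one. It then applies the first of the following rules that fits.
\begin{enumerate}
\item If its announcement is unfinished, it moves to the next letter.
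\item If the record gives a verdict $S$, it restarts with $S$.
\item If it has just finished announcing, it restarts with $S(1)$.
\item It advances $h$ cyclically. If $f=\mathrm{none}$ and the profile was not the prescribed one, it also sets $f$ to the first offender.
\end{enumerate}
Thus alarm states lead only to alarm states, and they never begin a new announcement. A machine that enters the alarm states from elsewhere starts with the all-zero record, and either restarts or begins an announcement. In both cases its first output is 0.

\medskip
\noindent\textbf{The rehearsal.}
We define a word $y=y_1\cdots y_N$, made of consecutive \emph{blocks} $y^1,\dots,y^r$, together with an \emph{unfolded machine} $U_j$ for each player. Let $T_g$ be the first position of block $g$. The machine $U_j$ has four kinds of state.
\begin{itemize}
\item \emph{Positions} $t=1,\dots,N$, of which position 1 is initial. Position $t$ expects $d(y_t)$ and outputs $d_j(y_t)$. On the expected profile it moves to $t+1$, or to the first closing state if $t=N$.
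\item \emph{Closing states.} There are $R+1$ of these, visited in order. The first $R$ output 1 and expect $d(1)$. The last outputs 0, expects $d(0)$, and leads to the start of the main program. On an unexpected profile with first offender $c$, a closing state restarts with $S(c)$.
\item \emph{Main states.} A rejection naming $c$ causes a restart with $S(c)$. A return leads to position 1.
\item \emph{Alarm states}, as above.
\end{itemize}
Some positions will belong to \emph{slots}, and each slot is owned by one player. Suppose that position $t$ lies in block $g'$ and is not in a slot owned by $j$. On an unexpected profile with first offender $c$, the machine $U_j$ then begins announcing $(g',c)$.

The blocks are defined in order. Suppose that $y^1,\dots,y^{g-1}$ are known, and that each $y^{g'}$ ends with the letter $s_{g'}-1$. Let $j$ have rank $g$. Her set $W_j$ of \emph{working states} consists of the positions $t<T_g$ and all closing, main and alarm states. Her slots will lie in block $g$, so her transitions from $W_j$ are already defined.

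For $w\in W_j$, let $\varphi(w)$ be the successor of $w$ on the echo $d(\lambda(w))$. A transition can leave $W_j$ only from position $T_g-1$ on $d(s_{g-1}-1)$, or by a return on $b$. Neither profile is an echo for $j$, by (E1) and (E2). Hence $\varphi$ maps $W_j$ into itself. The \emph{slot} of $(j,w)$ is the word
\[
\lambda(w),\ \lambda(\varphi(w)),\ \dots,\ \lambda(\varphi^{L_g-1}(w)).
\]
List the slots of all players of rank $g$ as $\sigma_1,\dots,\sigma_P$, and put
\[
y^g=\beta_g\,0\,\sigma_1\ \beta_g\,0\,\sigma_2\ \cdots\ \beta_g\,0\,\sigma_P\ \beta_g,\qquad\text{where }\beta_g=(0,1,0,s_g-1).
\]
All letters of $y^g$ are less than $s_g$.

The position of the $(\ell+1)$th letter in the slot of $(j,w)$ \emph{stands for} the working state $w'=\varphi^\ell(w)$. It has the same output as $w'$, and the profile it expects is the echo for $j$. On any other profile, $U_j$ moves from this position to the successor of $w'$ on that profile. This completes the definition of $U_j$.

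The \emph{intended play} is the play of $(U_1,\dots,U_n)$. It consists of the rehearsal $d(y_1),\dots,d(y_N)$, the closing rounds and the main program. In Case C this whole sequence repeats periodically.

\medskip
\noindent\textbf{Folding.}
The equilibrium machine $M_j$ of a player of rank $g$ has only the states $T_g,\dots,N$. Its outputs, transitions and initial state are those of $U_j$, with one change. Wherever a working state $w$ appears as a target or as the initial state, it is replaced by the first position of the slot of $(j,w)$.

\section*{Detailed analysis of the machine game}

We first show that no smaller machine can follow the intended play. We then show that the unfolded machines punish every deviation, and that folding does not change their behavior. When player $i$ deviates, we call the other players \emph{honest}.

\subsection*{A lower bound on the number of states}

\begin{lemma}\label{runs}
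Every run in $y$ has length at most $R$.
\end{lemma}

\begin{proof}
We use induction on the block. Each block begins with 0, and each slot is preceded and followed by 0. Runs outside slots have length 1. It therefore suffices to bound the runs in the outputs along an orbit of $\varphi$.

Consider first the alarm states. Runs within an announcement have length at most $\max\{K+3,R\}=R$. An announcement is followed by a restart, which outputs 0. In punishing mode the output is 0 at least once in every $H$ rounds. Since the first output on entering the alarm states is 0, no earlier run continues into them.

Before it enters the alarm states, an orbit has one of two forms. It may pass through consecutive positions of earlier blocks. Its outputs are then $d_j(y_t)$, and since $d_j(0)=0$ the induction hypothesis applies. Otherwise it passes through closing states, main states, or both. The closing states give at most $R$ ones followed by 0. The main states give at most $K\le R$ outputs, because phase $K$ rejects an echo.
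\end{proof}

\begin{lemma}\label{size}
Let $j$ have rank $g$. Any machine for $j$ that follows the intended play through a complete rehearsal and the next $R$ rounds has at least $N-T_g+1$ states.
\end{lemma}

\begin{proof}
Number the rounds from the start of that rehearsal, and put $y_{N+1}=\dots=y_{N+R}=1$. In each round $t\in[T_g,N+R]$, player $j$ plays $y_t$ and the profile is $d(y_t)$. Her state in such a round therefore determines her input, and hence her next state.

Suppose she is in the same state in rounds $t$ and $t+\Delta$, where $T_g\le t<t+\Delta\le N$. Then $y_{s-\Delta}=y_s$ for all $s\in[t+\Delta,N+R]$. The $R+1$ letters $y_N,\dots,y_{N+R}$ are non-zero, so a run of length $R+1$ starts at $N-\Delta$. As $y_{N-1}=0$, this run lies within $y_1\cdots y_{N-2}$. This contradicts Lemma \ref{runs}.
\end{proof}

\subsection*{Agreement after a deviation}

\begin{lemma}\label{agree}
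Suppose the honest players use their unfolded machines, and $i$ first departs from the intended play in round $t_0$. Whatever $i$ does afterwards, there is a round $t_1\in[t_0,t_0+3R]$ at the end of which all honest players restart, with the same record and the same set $S\ni i$.
\end{lemma}

\begin{proof}
If $t_0$ is a closing or main round, take $t_1=t_0$, using (M2) in the second case.

Otherwise, round $t_0$ corresponds to a position $\tau$ in some block $g$. Call an honest player \emph{confused} if $\tau$ lies in one of her slots, and \emph{informed} otherwise. At most one player is confused, so at least $n-2\ge1$ are informed. The informed players announce $(g,i)$ in rounds $t_0+1,\dots,t^*$, where $t^*=t_0+2K+2+C$.

Suppose $j$ is confused and $\tau$ stands for $w$. From round $t_0$ on, she behaves as if she had been in state $w$ in that round. There are four possibilities.

(i) \emph{$w$ is an alarm state.} She remains in the alarm states. If she is announcing, she finishes before round $t^*$.

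(ii) \emph{$w$ is a closing state.} It expects the echo $d(y_\tau)$, so she restarts at the end of round $t_0$.

(iii) \emph{$w$ is a position $\tau'$ in a block $g'<g$.} Since $j$ has rank $g\ge2$, we have $y_\tau\in A_j\subseteq A_2$. The profile in round $t_0$ differs from $d(y_\tau)$ in exactly one coordinate. By \eqref{dist}, it cannot equal $d(y_{\tau'})$. So $j$ announces a message of priority $g'<g$, finishing in round $t^*$.

(iv) \emph{$w$ is a main state.} An informed player plays $0^K1^{K+2}$ from round $t_0+1$ on. By (M1), $j$ cannot accept all of the rounds $t_0+1,\dots,t_0+2K$ in main states: that player's coordinate of $b$ would have to be both 0 and 1. So either $j$ restarts by the end of round $t_0+2K$, or she returns and is at position 1 in some round of $[t_0+1,t_0+2K]$.

The second alternative occurs only in Case C. Positions 1, 2 and 3 lie in no slot, and they expect every player to play $0,1,0$. This pattern does not occur in $0^K1^{K+2}$. So $j$ sees an unexpected profile at one of these positions by round $t_0+2K+2$. She then announces, finishing by round $t_0+3R$.

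In every case, all honest players are in alarm states from round $t_0+2K+3$ on. At the end of any round $t\ge t^*$, each of their records is therefore the true list of the last $C$ profiles.

In Case C, let $t_1\ge t^*$ be the last round in which an honest player finishes an announcement. At the end of that round someone calls, and no honest announcement is unfinished. All honest players therefore restart with $I$.

In Cases A and B, let $t_1=t^*$. Again no honest announcement is unfinished. Every informed player calls $(g,i)$. The confused player calls only in situation (iii), and then with lower priority. In the other situations she is punishing in round $t^*$, so she has played 0 in one of the last $H\le R$ rounds and does not call.

In Case A, at least $n-2\ge2$ players call $(g,i)$. Any other message called by two players is called by an honest one, and so has lower priority. The verdict is $\{i\}$. In Case B, a caller of highest priority is either an informed player, who accuses $i$, or $i$ herself. Either way the verdict contains $i$.
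\end{proof}

\subsection*{The payoff of a deviator}

\begin{lemma}\label{punish}
In the situation of Lemma \ref{agree}, the following hold whatever $i$ does.
\begin{itemize}
\item[(a)] For every $\ell$, the total payoff of $i$ in rounds $t_1+1,\dots,t_1+\ell$ is at most $\ell z_i+4H$.
\item[(b)] Among any $2H$ consecutive rounds after $t_1$, there is one that is not an echo for any honest player.
\end{itemize}
\end{lemma}

\begin{proof}
After $t_1$ the honest players always share the same record and the same punishing mode. They play 0 in round $t_1+1$ and at least once in every $H$ rounds thereafter, so they never call again. Any later verdict thus arises from a call by $i$ alone. This gives no verdict in Case A, and a verdict containing $i$ in Cases B and C. A call ends in $01^R$, so any two restarts after $t_1$ are more than $R$ rounds apart.

(a) Consider a stretch of $\ell'$ rounds that follows a restart and is not interrupted by another. Divide it into periods of $H$ rounds. The flag $f$ can only be set to $i$. By \eqref{lists}, every complete period pays $i$ at most $H(z_i-\eta)$, except possibly the period in which the flag is set. The second inequality of \eqref{lists} gives $z_i-\eta\ge0$, so the stretch pays at most $\ell'(z_i-\eta)+2H$.

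The first $\ell$ rounds after $t_1$ split into at most $2+\ell/R$ such stretches. Since $2H/R\le\eta$, they pay at most $\ell z_i+4H$.

(b) Since $R\ge2H$, any $2H$ consecutive rounds contain $H$ consecutive rounds not interrupted by a restart. These include a round with $h=2$ and a round with $h=3$. Take the former if $i\ne1$ and the latter if $i=1$. In that round all honest players play 0 or 1, and because $n\ge3$ both actions occur among them. Now apply (E3).
\end{proof}

\subsection*{Folding preserves play}

\begin{lemma}\label{fold}
The machines $M_1,\dots,M_n$ generate the intended play. Against any sequence of actions of one player $i$, the machines $(M_j)_{j\ne i}$ play the same actions as $(U_j)_{j\ne i}$.
\end{lemma}

\begin{proof}
Consider a play of the unfolded machines with at most one deviator, and an honest player $j$ of rank $g$. Call a round \emph{quiet} if $U_j$ is in a working state and the profile is an echo for $j$. We claim that there are never $L_g$ consecutive quiet rounds.

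First take the intended play. In a block $g'<g$, the last letter of each $\beta_{g'}$ is not an echo for $j$, by (E1). So at most $L_{g-1}+4$ consecutive positions below $T_g$ are quiet. Positions from $T_g$ on are not working states. By (E2), at most $R+K$ consecutive closing and main rounds are quiet, and a round in which the program returns is not quiet. Hence the intended play has at most $L_{g-1}+2R$ consecutive quiet rounds.

If there is a deviation, rounds $t_0,\dots,t_1$ add at most $3R+1$ to this count. Later rounds add at most $2H-1$, by Lemma \ref{punish}(b). The total is at most $L_{g-1}+6R<L_g$, which proves the claim.

Now feed the same profiles to $M_j$. We show by induction on the round that the following statements hold.
\begin{itemize}
\item If $U_j$ is at a position $t\ge T_g$, so is $M_j$.
\item If $U_j$ is in $w\in W_j$, then $M_j$ is at a position in one of $j$'s slots that stands for $w$. This position is the $(\ell+1)$th of its slot, where $\ell$ is the number of immediately preceding quiet rounds.
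\end{itemize}
They hold initially, and after any transition from a position $t\ge T_g$, by the definition of $M_j$. Suppose $U_j$ is in $w\in W_j$. On an echo, $M_j$ moves to the next position. By the claim this lies in the same slot, so it stands for $\varphi(w)$. On any other profile, $M_j$ moves to the successor of $w$, replaced by the first position of its slot if it is a working state. This completes the induction, and shows that $M_j$ and $U_j$ always have the same output.
\end{proof}

\subsection*{Incentives}

\begin{lemma}\label{eq}
Suppose that the mean payoff $x'$ of the intended play satisfies $x'_i>z_i$ for all $i$. Then $(M_1,\dots,M_n)$ is a robust equilibrium. In Case C it is semi-perfect.
\end{lemma}

\begin{proof}
Put $\theta=\min_i(x'_i-z_i)>0$. The intended play is eventually periodic, so any $\ell$ consecutive rounds of it pay $i$ at least $\ell x'_i$ minus a constant.

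Suppose a machine of $i$ first departs from this play in round $t_0$. Let $G_\ell$ be her total gain over the intended play in rounds $t_0,\dots,t_0+\ell-1$. By Lemmas \ref{agree}--\ref{fold}, there is a constant $B$, independent of $i$, of $t_0$ and of her machine, such that
\[
G_\ell\le B-\theta\ell\qquad\text{for all }\ell\ge1.
\]
At $\delta=1$ she therefore loses at least $\theta$. For $\delta<1$, summation by parts shows that her gain is
\[
\delta^{t_0-1}(1-\delta)^2\sum_{\ell\ge1}\delta^{\ell-1}G_\ell\ \le\ \delta^{t_0-1}\bigl((1-\delta)B-\theta\bigr).
\]
Put $T=N+R$. Choose $\delta_0<1$ with $(1-\delta_0)B\le\theta/2$ and $\delta_0^T\ge1/2$, and put $\kappa_0=\theta/(4N)$.

For $\delta\in[\delta_0,1]$, every departure strictly lowers the payoff. So no machine with at least as many states as $M_i$ is an improvement. A machine with fewer states departs by round $T$, by Lemma \ref{size}. It loses at least $\theta/4$ and saves fewer than $N$ states. It is therefore worse under lexicographic preferences and under every state cost $\kappa\le\kappa_0$.

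In Case C the intended play is periodic. Starting from any round, a complete rehearsal begins within one period. The same argument therefore applies from every starting round, with $T$ increased by the period.
\end{proof}

\subsection*{Proofs of Theorem \ref{main} and Corollary \ref{folk}}

\begin{proof}[Proof of Theorem \ref{main}]
Label the actions so that $\bar a^K_1=0$ and $\bar a^K_2=1$. Give player $j$ one main state for each phase $k$. It outputs $\bar a^k_j$, accepts only $\bar a^k$, and otherwise names the first offender. Then (M1) and (M2) hold with $b=\bar a^K$.

Put $z_i=x_i-\varepsilon$ for a small $\varepsilon>0$. Then $z_i>v_i$, so every singleton is punishable at $z$. If $n=3$, every pair is punishable at $z$ as well. Apply Lemma \ref{eq} in Case A or Case B.
\end{proof}

\begin{proof}[Proof of Corollary \ref{folk}]
Player $i$ has a machine that tracks the other machines' states and plays a stage best reply in every round. Hence $E(\delta)\subseteq\{x\in F:x\ge v\}$. Since $F^*\ne\emptyset$, this set is the closure of $F^*$.

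Let $x$ lie in the relative interior of $F$. A set $S$ is punishable at $x$ exactly when the linear space parallel to $F$ contains a vector that is negative on $S$. By Gordan's theorem of the alternative,
\begin{equation}\label{gordan}
S\text{ is not punishable at }x\iff\sum_{i\in S}\omega_iu_i\text{ is constant for some non-zero }\omega\in\mathbb R_{\ge0}^S.
\end{equation}
No single $u_i$ is constant, because $F^*\ne\emptyset$. So a pair is punishable at $x$ unless its members have opposed interests.

Theorem \ref{main} therefore applies to every rational convex combination of $u(A)$ that lies in $F^*$ and in the relative interior of $F$. These points are dense in $F^*$, which proves the claim about $E(1)$. For the second claim, take finitely many of them that form an $\varepsilon$-net of the closure of $F^*$. The corresponding machine profiles are equilibria for all $\delta$ near 1, and their discounted payoffs converge to their mean payoffs.
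\end{proof}

\section*{Comparison to earlier results}

\subsection*{Rubinstein 1986; Abreu and Rubinstein 1988}

The model and both solution concepts come from \cite{Rub,AR}, which treat two players. Two of our ingredients also appear in \cite{AR}. Their equilibria display punishing states in an opening phase, and their analysis shows that a player can economize on states when her opponent's action is not determined by her own. The proof of Theorem \ref{three} ends with such a merging argument. The new steps here are the folding of an entire strategy into the opening phase, and the protocol that enforces this phase when one player is confused.

\subsection*{Other folk theorems with bounded complexity}

Hern\'andez and Solan \cite{HS} obtain a folk theorem with costly memory by allowing mixed strategies over machines. Cooper \cite{Coo} obtains a result of folk-theorem type for neutral stability in the two-player Prisoner's Dilemma. The recent analysis of state costs in \cite{MJ} also concerns that game. Our equilibria are pure, and we use the original solution concepts.

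Filling a player's memory with a demanding play is an idea of Neyman \cite{Ney}, who studies finitely repeated games with an exogenous bound on machine size. Barlo, Carmona and Sabourian \cite{BCS} use recognizable strings of actions to coordinate players with bounded recall, and our calls play a similar role. The repeated-state argument in Lemma \ref{size} is classical in automata theory, and the counter below uses a standard parity check.

\section*{Further analysis and extensions}

\subsection*{The three-player exception}

\begin{proof}[Proof of Theorem \ref{three}]
There are countably many non-zero eventually periodic sequences $(\Delta_s)$ with terms in $u_1(A)-u_1(A)$. For each of them, $\sum_s\delta^s\Delta_s$ is a non-zero rational function of $\delta$. Exclude the zeros of all these functions. For the remaining $\delta$, two eventually periodic plays with the same discounted payoff for player 1 are identical, because $u_1$ is one-to-one.

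Fix a lexicographic equilibrium. Let $q_j^t$ be the state of $j$ in round $t$, and let $V(t)$ be player 1's continuation payoff from that round. Suppose $q_3^t=q_3^{t'}=q$. Let $X$ be player 1's payoff when the machines are started in $(q_1^{t'},q_2^t,q)$.

Player 1 has a finite machine that follows the equilibrium play before round $t$, and then runs her equilibrium machine from $q_1^{t'}$. Hence $X\le V(t)$. In the same way, player 2 can switch to $q_2^t$ in round $t'$. Her interests are opposed to those of player 1, so $X\ge V(t')$. Exchanging $t$ and $t'$ gives $V(t)=V(t')$, and therefore $a^t=a^{t'}$.

Thus each state that player 3 visits meets only one input along the play. Suppose two such states have the same output and different inputs. Merge them into one state, which follows the first state's transition on the first input and the second state's transition on the second. The new machine is smaller and generates the same play, which is a contradiction. This proves the first assertion.

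For the example, let $A_i=\{0,1\}$ and
\[
u_1=a_1+2a_2+4a_3,\qquad u_2=7-u_1,\qquad u_3=a_1.
\]
Then $v=(1,2,0)$ and $F^*=\{(\xi,7-\xi,\zeta):1<\xi<5,\ 0<\zeta\le1\}$, which is two-dimensional. For all but countably many $\delta$, an equilibrium play uses at most two profiles. For those $\delta$, the set $E(\delta)$ lies in a fixed finite union of segments.
\end{proof}

\subsection*{Semi-perfect equilibrium}

For semi-perfection the rehearsal must recur, and yet take up only a small fraction of the time. The main program must therefore last much longer than its number of states. We achieve this by sharing a counter among three players.

\begin{proof}[Proof of Theorem \ref{semi}]
Decrease $\varepsilon$ so that $z_i=x_i-\varepsilon$ exceeds $v_i$ for all $i$ and $I$ is punishable at $z$. Choose $K\ge3$ and profiles $\bar a^1,\dots,\bar a^{K-2}$ such that, when any two profiles are appended, the mean payoff of the $K$ profiles is within $\varepsilon/2$ of $x$ in every coordinate. Put $b=(0,1,0,\dots,0)$.

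Encode a base-4 digit $2e_1+e_2$, where $e_1$ and $e_2$ are bits, by the profile
\[
(e_1,\ e_2,\ (e_1+e_2)\bmod2,\ 0,\dots,0).
\]
Any two of these four \emph{codewords} differ in two coordinates.

Fix an integer $D$. A main state of $j$ consists of a phase $k$, a pointer $p\in\{1,\dots,D\}$, a carry bit, and a string of $D$ bits. At the start the phase, pointer and carry all equal 1, and the string is zero.
\begin{itemize}
\item In phase $k\le K-2$ the state outputs $\bar a^k_j$ and accepts only $\bar a^k$.
\item In phase $K-1$ it outputs bit $p$ of its string and accepts only codewords. On acceptance it decodes the digit and adds the carry, obtaining a new digit and a new carry. It overwrites bit $p$ with coordinate $j$ of the new digit's codeword.
\item In phase $K$ it outputs $b_j$ and accepts only $b$. If $p<D$, it increases $p$ by one. If $p=D$ and the carry is 0, it resets the pointer and the carry to 1. If $p=D$ and the carry is 1, it returns.
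\end{itemize}
A rejecting state names an arbitrary player.

Along the intended play, the strings jointly encode a $D$-digit number in base 4, and each sweep of the pointer adds one to it. All players therefore return together after $KD4^D$ rounds. If one player changes her action, the profile is neither the expected fixed profile nor, in phase $K-1$, a codeword. So all the others reject. Thus (M1) and (M2) hold, and we may carry out the construction in Case C.

Each player has $2KD2^D$ main states. The constants $H$, $R$ and $L_g$ do not depend on $D$, and neither do the numbers of closing and alarm states. For $j$ of rank $g$ we therefore have $|W_j|=T_g-1+O(D2^D)$. Block $g$ has length at most $4+n(L_g+5)\max_j|W_j|$, where the maximum is over players of rank $g$. Induction on $g$ gives $N=O(D2^D)$.

The rehearsal and closing rounds thus occupy a fraction $O(2^{-D})$ of each period. For large $D$, the mean payoff $x'$ satisfies $|x'_i-x_i|<\varepsilon$ for all $i$, and in particular $x'_i>z_i$. Lemma \ref{eq} gives a semi-perfect robust equilibrium. The density statement follows from \eqref{gordan} with $S=I$.
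\end{proof}

\end{document}
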